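# Sharp rates of convergence to the Cramér–Rao bound for fitting correlation functions of continuous quantum measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters of a continuously measured quantum system can be estimated by fitting correlation functions of the digitised signal. We determine how much information this discards. For inefficient diffusive detectors, the Fisher information missed by correlation functions of order at most $n$ is at most $C\exp(-cn^{2/5})$. The constants do not depend on the filters, the number of time bins or the Hilbert space dimension, and the exponent $2/5$ cannot be improved. For one detector with binning and constant dynamics, the optimal exponent is $1/2$. For photocounting with dark counts, the loss is at most $C^{n+1}/(n+1)!$, which is optimal up to the value of $C$. We also show that identifiable parameters are determined at a finite order, and that one reweighting step makes the fit asymptotically as precise as maximum likelihood when the order grows, at any speed. All results are analytical.

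## 1. INTRODUCTION

A monitored quantum device produces a noisy record whose statistics depend on its Hamiltonian, its loss rates and its detectors. Guilmin, Rouchon and Tilloy [1] proposed to estimate these parameters by matching the empirical correlation functions of the record to exact formulae [2–4]. Their method accounts for filtering and never reconstructs a quantum trajectory. They note that it is not optimal, and leave open its identifiability conditions, its variance, its convergence and its comparison with likelihood-based inference.

Some progress has been made since. Kobayashi and Nakajima [5] proved consistency and asymptotic normality for a fit of the mean diffusive signal, that is, at order one. The exact likelihood of a binned record is now available [6], but it must be evaluated on every recorded trajectory. Earlier, Kiilerich and Mølmer [7] studied the contribution of two-time correlations to the Fisher information of homodyne detection.

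In statistics, such a fit is a generalised method of moments [8]. The information it misses is the error made in approximating the score by polynomials [9,10], and it is efficient exactly when this error vanishes [11]. This criterion gives no rate, and it can fail even with infinitely many moments [10]. Near-efficiency has been shown for classical Gaussian latent-variable models in the limit of low signal-to-noise ratio [12]. To our knowledge, no rate in the order of the correlation functions was known for continuous quantum measurement.

Here we find the optimal rates, at arbitrary measurement strength and digitisation time. Section 2 fixes the model. Section 3 states the upper bounds and constructs an efficient fit. Section 4 gives three systems showing that the bounds are sharp. Section 5 discusses the results and Section 6 concludes. The proofs are in appendices S1–S7.

## 2. THE SME FORMALISM

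### 2.1. Signals and records

A finite-dimensional system starts in the state $\rho_0$ and is observed by $\nu$ detectors. We take the duration of a run as the unit of time. The Liouvillian $\mathcal L_t$ contains a Hamiltonian, the dissipators of the monitored operators $L_1,\dots,L_\nu$, and possibly other dissipators. The conditional state obeys a stochastic master equation (SME) of one of two types.

**Diffusive SME** – Detector $\mu$ has efficiency $\eta_\mu$ and correlation superoperator $\mathcal C_\mu(\rho)=\sqrt{\eta_\mu}(L_\mu\rho+\rho L_\mu^\dagger)$. Its output is $dY^\mu_t=\mathrm{Tr}[\mathcal C_\mu\rho_t]\,dt+dW^\mu_t$. The record $I=(I_1,\dots,I_N)$ consists of the integrals $I_k=\int f_k\cdot dY$. The filters $f_k\in L^2([0,1];\mathbb R^\nu)$ are known and linearly independent, and otherwise arbitrary. For any square-integrable test function $\zeta$, we have [2,4]

$$
\mathbb E\Big[e^{\int\zeta\cdot dY-\frac12\int|\zeta|^2dt}\Big]=\mathrm{Tr}\Big[\mathscr T\exp\Big(\int_0^1\big(\mathcal L_t+\textstyle\sum_\mu\zeta^\mu_t\,\mathcal C_\mu\big)dt\Big)\rho_0\Big].\tag{1}
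$$

**Jump SME** – Now $\mathcal C_\mu(\rho)=\delta_\mu\rho+\eta_\mu L_\mu\rho L_\mu^\dagger$, where $\delta_\mu$ is the dark count rate. Detector $\mu$ clicks at rate $\mathrm{Tr}[\mathcal C_\mu\rho_t]$. The run is partitioned into time bins, and the record $I\in\mathbb N^N$ lists the counts of each detector in each bin.

### 2.2. Assumptions

The unknown parameter $\theta$ lies in a compact set $\Theta$. It may enter $\rho_0$, $\mathcal L_t$ and the $\mathcal C_\mu$, and the superoperators may be piecewise continuous in time. We assume the following on a neighbourhood of $\Theta$.

- **Regularity.** These objects are continuously differentiable in $\theta$, uniformly in time. A constant $\kappa\ge1$ bounds the $\mathcal C_\mu$, and the derivatives of $\rho_0$, $\mathcal L_t$ and $\mathcal C_\mu$ along unit vectors. We use the trace norm on Hermitian matrices and the norm it induces on superoperators.
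- **Imperfect detectors.** Either all detectors are diffusive with $\eta_\mu\le\bar\eta<1$, or all are of jump type with $\delta_\mu\ge\delta>0$.

The norm of $\mathcal L_t$ itself plays no role.

## 3. FITTING CORRELATION FUNCTIONS

### 3.1. Information in correlation functions

Let $\phi(I)$ list the monomials $I_{k_1}\cdots I_{k_j}$ with $1\le j\le n$, repeated indices included. Define

$$
g_n(\theta)=\mathbb E_\theta[\phi],\qquad J=\partial_\theta g_n,\qquad \Sigma=\mathrm{Cov}_\theta[\phi],\qquad F_n=J^\top\Sigma^{-1}J .
$$

The entries of $g_n$ are the correlation functions up to order $n$, and $\Sigma$ is given by those up to order $2n$. Both follow from the exact formulae of [4]. The matrix $\Sigma$ is invertible because the record has full support.

Let $S$ be the score, the gradient in $\theta$ of the log-likelihood of one record. The Fisher information is $F=\mathbb E_\theta[SS^\top]$. Since $J=\mathrm{Cov}_\theta[\phi,S]$, the orthogonal projection of $S$ on polynomials of degree at most $n$ is $J^\top\Sigma^{-1}(\phi-g_n)$. This gives the known identity [9,10]

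$$
v^\top(F-F_n)v=\min_{\deg Q\le n}\mathbb E_\theta\big[(v\cdot S-Q(I))^2\big].\tag{2}
$$

We call the operator norm $\varepsilon_n=\|F-F_n\|$ the *information loss* at order $n$.

### 3.2. Convergence rates

**Theorem 1** – *For every $\theta\in\Theta$ and $n\ge1$, the following bounds hold.*

*(a) For diffusive detectors,*
$$\varepsilon_n\le C\exp(-c\,n^{2/5}),$$
*where $C,c>0$ depend only on $\kappa$, $\nu$ and $\bar\eta$.*

*(b) For one diffusive detector, constant $\mathcal L$ and $\mathcal C$, and a signal averaged over $N$ consecutive equal bins,*
$$\varepsilon_n\le C\exp(-c\sqrt n),$$
*where $C,c>0$ may depend on the system, on $\theta$ and on $N$.*

*(c) For jump detectors,*
$$\varepsilon_n\le C^{n+1}/(n+1)!\,,$$
*where $C$ depends only on $\kappa$, $\nu$ and $\delta$.*

To miss at most $\varepsilon$ of the information, it thus suffices to fit up to an order proportional to $\log^{5/2}(1/\varepsilon)$, $\log^2(1/\varepsilon)$ and $\log(1/\varepsilon)/\log\log(1/\varepsilon)$, respectively. Bounds (a) and (c) do not deteriorate as the bins are refined.

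Part (a) rests on two steps. First, the noise added by an inefficient detector makes the score smooth, in a way that is uniform over all systems (S3). Second, this smoothness yields polynomial approximations under the true law of the record, with no dependence on $N$ (S4). Part (b) is proved in S5 and part (c) in S2.

### 3.3. An efficient fit

Let $\hat g_n$ be the average of $\phi$ over $n_{\rm exp}$ independent runs. For a fixed positive definite matrix $W$, the *fit of order $n$* minimises $(\hat g_n-g_n(\theta))^\top W(\hat g_n-g_n(\theta))$ over $\Theta$. Ordinary least squares corresponds to $W=\mathbb 1$.

**Theorem 2** – *Let the true parameter $\theta_0$ be interior to $\Theta$. Suppose that $F(\theta_0)>0$, and that no other $\theta\in\Theta$ gives the same law of the record.*

*(i) There is a finite $n_0$ such that, for $n\ge n_0$, the correlation functions $g_n$ determine $\theta_0$. The fit of order $n$ is then consistent. Its error, multiplied by $\sqrt{n_{\rm exp}}$, converges in law to a centred Gaussian with covariance*
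$$(J^\top WJ)^{-1}J^\top W\Sigma WJ\,(J^\top WJ)^{-1}.$$

*(ii) Let $\tilde\theta$ be the fit of order $n_0$, rounded to a grid of mesh $n_{\rm exp}^{-1/2}$. Set*
$$\hat\theta=\tilde\theta+\big[F_n^{-1}J^\top\Sigma^{-1}(\hat g_n-g_n)\big]_{\theta=\tilde\theta}.\tag{3}$$
*For fixed $n\ge n_0$, $\sqrt{n_{\rm exp}}(\hat\theta-\theta_0)$ converges in law to $\mathcal N(0,F_n^{-1})$. If $n\to\infty$ with $n_{\rm exp}$, at any speed, the limit is $\mathcal N(0,F^{-1})$.*

The estimator (3) uses the data only through empirical correlation functions. If $\lambda$ is the smallest eigenvalue of $F$ and $\varepsilon_n<\lambda$, its asymptotic covariance satisfies

$$F^{-1}\le F_n^{-1}\le(1-\varepsilon_n/\lambda)^{-1}F^{-1}.$$

Theorem 1 therefore bounds its distance to the Cramér–Rao limit.

## 4. EXAMPLES

Three systems show that each rate in Theorem 1 is optimal. Each has $H=0$, constant operators, a single time bin and one unknown parameter.

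### 4.1. Jump measurement of a decaying qubit

**System** – The qubit starts in its excited state, with $L=\sqrt{\log4}\,\sigma_-$ and dark count rate $1$.

**Parameter to be estimated** – We estimate the probability $\theta=3\eta/4$ of detecting the photon, at $\theta_0=1/2$.

**Result** – For all $n$,

$$\varepsilon_n\ge\frac{8}{e\,(n+2)^2\,4^{n+1}\,(n+1)!}.\tag{4}$$

Indeed, the count has law $P(k)=e^{-1}(1-\theta+\theta k)/k!$, so the score at $\theta_0$ is $S(k)=2-4/(k+1)$. Its forward difference of order $n+1$ at $0$ has modulus $4/(n+2)$. That difference vanishes for any polynomial $Q$ of degree at most $n$. By Cauchy–Schwarz,

$$\frac{16}{(n+2)^2}\le\mathbb E[(S-Q)^2]\sum_{k=0}^{n+1}\binom{n+1}{k}^2\frac1{P(k)}.$$

The sum is at most $2e\,4^{n+1}(n+1)!$, which proves (4).

### 4.2. Homodyne measurement of a qubit population

**System** – Take $L=\sigma_z/\sqrt2$ and $\eta=1/2$. The record is $\pm1$ plus a standard Gaussian.

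**Parameter to be estimated** – We estimate $\theta$ in $\rho_0=(1+\theta\sigma_z)/2$, at $\theta_0=0$.

**Result** – For all large $n$,

$$\varepsilon_n\ge\exp(-C\sqrt n).\tag{5}$$

This is Lemma 4 of S6 with $\xi=G=1$.

### 4.3. Two homodyne detectors on a cyclic ladder

**System** – Fix $m\ge1$. Consider a qubit and a ladder with levels $|0\rangle,\dots,|m\rangle$, monitored through

$$L_1=\sigma_z\otimes|0\rangle\langle m|,\qquad L_2=\mathbb 1\otimes\sum_{k<m}|k+1\rangle\langle k| .$$

Both detectors have the same efficiency $\eta\le1/2$. The record is $(y_1,y_2)=(Y^1_1,Y^2_1)$.

**Parameter to be estimated** – We estimate $\theta$ in $\rho_0=\frac12(1+\theta\sigma_z)\otimes|0\rangle\langle0|$, at $\theta_0=0$.

**Theorem 3** – *For each $m$ and each sufficiently small $\eta>0$, there is a constant $C$ such that, for all large $n$,*
$$\varepsilon_n\ge\exp\big(-C\,n^{\frac{2m+1}{5m+2}}\big).$$

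The exponent is $3/7$ for $m=1$ and decreases to $2/5$. All these systems satisfy our assumptions with $\kappa=2$, $\nu=2$ and $\bar\eta=1/2$. Theorem 1(a) therefore fails for every exponent above $2/5$, even if the constants may depend on the system. Theorem 1(b) already fails for two detectors.

**Interpretation** – The proof in S6 follows a simple picture. A large value $y_2\sim R$ has probability $e^{-O(R^2)}$. It selects runs in which the system has gone round the ladder many times. In these runs, the two qubit states displace $y_1$ in opposite directions, by $G\sim R^{m/(2m+1)}$. The score then changes sign over a width $1/G$, and a polynomial of degree $n$ follows this step only up to an error $e^{-O(\sqrt n/G)}$. Balancing $R^2$ against $\sqrt n/G$ gives the exponent.

## 5. DISCUSSION

### 5.1. Comparison with existing methods

**Correlation fits** – Theorems 1 and 2 address the four theoretical questions left open in [1], for the detectors of Section 2. The guarantees of [5] require the mean signal to identify the parameters. This fails in the third example of [1], where symmetry makes all odd orders vanish. Theorem 2 only requires the record itself to identify them. Its fixed-order limit laws are standard once identifiability is established [8,13]. The main new results are the rates and their optimality.

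**Likelihood methods** – The estimator (3) reaches the same asymptotic covariance as maximum likelihood. Once the averages $\hat g_n$ are formed, it needs no further pass through the trajectories.

### 5.2. Limitations

**Cost** – There are $\binom{N+n}{n}-1$ correlation functions of order at most $n$, so high orders are expensive for long records. The constants in Theorem 1 are not optimised, and we make no claim about the numerical loss at a given low order.

**Scope** – We treat independent runs of fixed duration, with calibrated filters and gain. We give no rate for perfect detectors, or for experiments that combine jump and diffusive detectors. For a truncated bosonic mode, $\kappa$ grows with the truncation.

## 6. CONCLUSION

Correlation functions of a realistic continuous measurement recover all the Fisher information of the record. The worst-case loss at order $n$ is $\exp(-n^{2/5+o(1)})$ for diffusive detection, $\exp(-\Theta(\sqrt n))$ for one binned homodyne signal with constant dynamics, and $\exp(-n\log n+O(n))$ for photocounting. A reweighted fit attains the corresponding precision. Finding the rates for a single long stationary record is a natural next step.

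## S1. BOUNDS ON THE LIKELIHOOD

Let $Z$ be the density of the record with respect to a reference law, specified below. In S1–S5, $\mathbb E$ and $\|\cdot\|_p$ refer to that law. A dot denotes the derivative in $\theta$ along a unit vector $v$, and $s=v\cdot S=\dot Z/Z$. By (2), we must bound $\min_Q\mathbb E[Z(s-Q)^2]$. The constants $c,C$ may change from line to line, and depend only on the quantities allowed in Theorem 1.

**Diffusive SME** – Orthonormalising the filters is a linear change $I\mapsto y\in\mathbb R^N$, which preserves degrees. We take $Y$ to be a Wiener process under the reference law, so that $y$ is standard Gaussian. We write $g_j$ for the component of a function $g$ on the Hermite polynomials of total degree $j$.

With $w$ standard Gaussian, the Mehler operator is

$$U_rg(y)=\mathbb E_w\,g(ry+\sqrt{1-r^2}\,w)=\sum_jr^jg_j(y).$$

Nelson's hypercontractivity theorem [15] states that $\|U_rg\|_q\le\|g\|_p$ when $1<p\le q$ and $r^2\le(p-1)/(q-1)$. In particular, $\|g_j\|_q\le(q-1)^{j/2}\|g_j\|_2$ for $q\ge2$.

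The density of the continuous signal is $\exp(\int d_t\cdot dY-\frac12\int|d_t|^2dt)$, where $d_t^\mu=\mathrm{Tr}[\mathcal C_\mu\rho_t]$ [14]. Since $|d_t|^2\le\nu\kappa^2$, its $p$-th moment is at most $e^{p(p-1)\nu\kappa^2/2}$ for $p\ge1$ and for $p\le0$. The function $Z$ is its conditional expectation given $y$. Jensen's inequality then gives

$$\|Z\|_p\le e^{Cp},\qquad\|1/Z\|_p\le e^{Cp}\qquad(p\ge1).\tag{S1}$$

Now expand (1) in a Dyson series. The component $Z_j$ is the conditional expectation of the $j$-fold Itô integral of the sharp correlation function $c_j$. This function is the trace of $\rho_0$ acted on by $j$ correlation superoperators and by Lindblad propagators, which are contractions. Duhamel's formula gives $|\dot c_j|\le(j+2\kappa)\kappa^j$, and therefore

$$\|\dot Z_j\|_2^2\le(j+2\kappa)^2(\nu\kappa^2)^j/j!\,.$$

By hypercontractivity, $\sum_j\dot Z_j$ converges in every $L^p$ with $p<\infty$, uniformly in $\theta$. Thus $\|\dot Z\|_p\le C_p$. None of these bounds uses $\bar\eta<1$.

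**Jump SME** – The reference law is that of independent unit-rate Poisson processes. Let $|I|$ be the total count. Then $Z(I)$ is an average of $e^\nu\mathrm{Tr}[\mathcal V\mathcal C\cdots\mathcal C\mathcal V\rho_0]$ over click times, with $|I|$ factors $\mathcal C$.

The no-click propagators $\mathcal V$ are generated by $\mathcal L_t-\sum_\mu\mathcal C_\mu$. They are completely positive. Over a time $t$, they multiply the trace of a state by a factor in $[e^{-\nu\kappa t},1]$. Each $\mathcal C$ multiplies it by a factor in $[\delta,\kappa]$. Duhamel's formula gives $|\dot Z|\le e^\nu\kappa^{|I|}(|I|+(2+\nu)\kappa)$. Hence, for some $B=B(\kappa,\nu,\delta)$,

$$Z,\quad 1/Z,\quad|\dot Z|,\quad|s|\ \le\ B^{|I|+1}.\tag{S2}$$

In both cases, $\theta\mapsto Z$ is continuously differentiable in every $L^p$ with $p<\infty$, and $1/Z$ is bounded in every such $L^p$. The record also has finite exponential moments of all orders.

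## S2. PROOF FOR JUMP DETECTORS

Newton's formula reads $s(I)=\sum_\alpha\Delta^\alpha s(0)\binom I\alpha$. Here $\alpha\in\mathbb N^N$, $\Delta^\alpha$ is the forward difference, and the sum is finite for each $I$. By (S2), $|\Delta^\alpha s(0)|\le B(1+B)^{|\alpha|}$.

Let $Q$ be the sum over $|\alpha|\le n$. It is a polynomial of degree at most $n$, equal to $s$ when $|I|\le n$. Since $\sum_{|\alpha|=j}\binom I\alpha=\binom{|I|}j$, we have $|s-Q|\le B(2+B)^{|I|}$ elsewhere. The total count is Poisson with mean $\nu$ under the reference law, so

$$\mathbb E[Z(s-Q)^2]\le B^3\sum_{k>n}\frac{\big(\nu B(2+B)^2\big)^k}{k!}\le\frac{C^{n+1}}{(n+1)!}.$$

This proves Theorem 1(c). ∎

## S3. SMOOTHNESS OF THE DIFFUSIVE SCORE

We may assume $\bar\eta\ge1/2$. Set $r=\sqrt{\bar\eta}$, $\sigma=\sqrt{1-r^2}$ and $b=r/\sigma\ge1$. Let $y'$ and $Z'$ be the record and likelihood of the same system with efficiencies $\eta_\mu/\bar\eta$. They obey the bounds of S1, with $\kappa$ replaced by $\sqrt2\kappa$.

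By (1), $y$ has the law of $ry'+\sigma w$ with $w$ independent. Hence $Z=U_rZ'$ and $\dot Z=U_r\dot Z'$. In particular, $Z$ is positive and $s$ is smooth. Define the functions

$$K=\log\frac{(U_r[Z'^2])^{1/2}}{Z}\ge0,\qquad V=\frac{(U_r[\dot Z'^2])^{1/2}}{Z},\qquad a=e^2b\sqrt{1+K}.$$

We write $|\nabla^jg|$ for the Euclidean norm of the tensor of $j$-th derivatives.

**Lemma 1** – *At every point, $|\nabla^js|\le j!\,(2a)^jV$.*

**Proof** – For a function $g$, put $g^y(w)=g(ry+\sigma w)$. Gaussian integration by parts gives

$$|\nabla^jU_rg(y)|=b^j\sqrt{j!}\,\|(g^y)_j\|_2 .$$

Taking $g=\dot Z'$ and using Bessel's inequality yields $|\nabla^j\dot Z|\le j!\,a^jVZ$.

For $Z$ we use positivity, as in the level-$k$ inequalities of [16]. The function $h=(Z')^y/Z(y)$ is non-negative, with $\|h\|_1=1$ and $\|h\|_2=e^{K(y)}$. For $0<\epsilon\le1$, hypercontractivity and Hölder's inequality give

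$$\|h_j\|_2\le\epsilon^{-j/2}\|h\|_{1+\epsilon}\le\epsilon^{-j/2}e^{2\epsilon K}.$$

Choosing $\epsilon=1/(1+K)$ yields $|\nabla^jZ|\le j!\,a^jZ$ for $j\ge1$.

Finally, apply the Leibniz rule to $Zs=\dot Z$. The Euclidean norm is multiplicative on tensor products and does not increase under symmetrisation. So $x_j=|\nabla^js|/j!$ satisfies

$$x_j\le a^jV+\sum_{i=1}^ja^ix_{j-i}.$$

Induction gives $x_j\le(2a)^jV$. ∎

**Lemma 2** – *We have $\|s\|_4\le C$ and $\|s_k\|_2\le Ce^{-ck^{2/5}}$. If $K$ is bounded, then $\|s_k\|_2\le Ce^{-c\sqrt k}$, with constants depending also on $\sup K$.*

**Proof** – By Hölder's inequality and S1, $\|s\|_4$ and $\|V\|_4$ are bounded, and

$$\|e^K\|_p\le\|Z'\|_{2p}\|1/Z\|_{2p}\le e^{Cp}.$$

Thus $K$ has Gaussian tails, and $\|a\|_p\le Cp^{1/4}$. For $j\ge1$, Lemma 1 gives

$$\|\nabla^js\|_2\le j!\,2^j\|V\|_4\|a\|_{4j}^j\le(Cj^{5/4})^j .$$

On the other hand, $\|\nabla^js\|_2^2=\sum_kk(k-1)\cdots(k-j+1)\|s_k\|_2^2$. For $k\ge2j$, it follows that $\|s_k\|_2^2\le(Cj^{5/2}/k)^j$. Take $j=\lfloor ck^{2/5}\rfloor$ with $c$ small.

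If $K$ is bounded, so is $a$. The same argument then applies with $j^{5/2}$ replaced by $j^2$. ∎

## S4. POLYNOMIAL APPROXIMATION UNDER THE TRUE LAW

Lemma 2 controls approximation under the reference law. We need it with the unbounded weight $Z$, and without a loss depending on $N$. Step 2 below adapts the complex-analytic method of [18,19] for functions with no low-degree component.

We use Stein's theorem [17] for the semigroup $P_t=U_{e^{-t}}$. For $1<p<\infty$, it extends to a holomorphic family of contractions of $L^p$ on the sector $|\arg t|<\frac\pi2(1-|1-2/p|)$.

**Lemma 3** – *Let $0<\beta<1$ and $A\ge1$. Let $Z$ be a positive density with respect to the standard Gaussian law on $\mathbb R^N$, with $\|Z\|_p\le e^{Ap}$ for all $p\ge1$. Suppose $\|s\|_4\le A$ and $\|s_j\|_2\le Ae^{-j^\beta/A}$ for all $j$. Then*
$$\min_{\deg Q\le n}\mathbb E[Z(s-Q)^2]\le Ce^{-cn^\beta},$$
*where $C,c>0$ depend only on $A$ and $\beta$.*

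**Proof** – We may take $n$ large, so that $\ell=\log n\ge8$. Define $p$ and $p'$ by $1/p=1/2-1/\ell$ and $1/p'=1/2+1/\ell$. Then $2<p\le8/3$.

*Step 1: duality.* Let $D$ be the square root of the minimum, assumed non-zero, and let $Q$ attain it. Put $u=Z(s-Q)/D$. Then $D=\mathbb E[us]$, and $u$ is orthogonal to all polynomials of degree at most $n$. By Hölder's inequality,

$$\|u\|_{p'}\le\|\sqrt Z\|_\ell\le n^{A/4}.$$

Set $B=An^{A/4}$ and $\Phi(t)=\mathbb E[uP_ts]$.

*Step 2: decay of $\Phi$.* Let $\alpha=1/(1-2/\ell)\le4/3$. By Stein's theorem, $\Phi$ is holomorphic and bounded by $B$ on $|\arg t|<\pi/(2\alpha)$. For $\mathrm{Re}\,t\ge1$, orthogonality and $\|s_j\|_4\le3^{j/2}A$ give

$$|\Phi(t)|\le B\sum_{j>n}(\sqrt3/e)^j\le2Be^{-n/3}.$$

Consider the triangle cut from the sector by $\mathrm{Re}\,t<1$. On its two oblique sides, $\mathrm{Re}\,t^\alpha=0$. On its vertical side,

$$\mathrm{Re}\,t^\alpha\le\sin(\pi/\ell)^{1-\alpha}\le(\ell/2)^{2/(\ell-2)}\le2 .$$

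The maximum principle for $\Phi(t)e^{nt^\alpha/6}$ gives $|\Phi(t)|\le2Be^{-n\,\mathrm{Re}\,t^\alpha/6}$ in the triangle.

Let $t\in[1/n,1/2]$. The disc $|z-t|\le t/2$ lies in the triangle. On it, $|z|^{\alpha-1}\ge(2n)^{-2/(\ell-2)}\ge e^{-3}$ and $\alpha|\arg z|\le2\pi/9$. Hence $|\Phi(z)|\le2Be^{-c_1nt}$ there, for an absolute constant $c_1\in(0,1]$. Cauchy's estimate gives

$$t^j|\Phi^{(j)}(t)|/j!\le2^{j+1}Be^{-c_1nt}.\tag{S3}$$

*Step 3: extrapolation to $t=0$.* For an integer $1\le k\le c_1n/4$, set $t=2k/(c_1n)$ and

$$\tilde s=\sum_{j<k}\frac{(-t)^j}{j!}\frac{d^j}{dt^j}P_ts .$$

By (S3), $|\mathbb E[u\tilde s]|\le2^{k+1}Be^{-2k}\le2Be^{-k}$. Cauchy's estimate in $L^4$, where the sector is $|\arg z|<\pi/4$, gives $\|s-\tilde s\|_4\le2^kA$.

On the component of degree $i$, the map $s\mapsto s-\tilde s$ multiplies by $e^{-ti}\sum_{j\ge k}(ti)^j/j!$. This factor is at most $(eti/k)^k$. Therefore

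$$\|s-\tilde s\|_2\le A\sum_i\Big(\frac{2ei}{c_1n}\Big)^ke^{-i^\beta/A}\le C\Big(\frac{Ck^{1/\beta}}n\Big)^k,$$

where we used $\sup_ii^ke^{-i^\beta/(2A)}\le(Ck)^{k/\beta}$.

Choose $k=\lfloor cn^\beta\rfloor$, with $c$ so small that the last bound is at most $Ce^{-3k}$. Interpolation gives

$$\|s-\tilde s\|_p\le\|s-\tilde s\|_2^{1/2}\|s-\tilde s\|_4^{1/2}\le Ce^{-k}.$$

Thus $D=\mathbb E[u\tilde s]+\mathbb E[u(s-\tilde s)]\le Cn^{A/4}e^{-k}$. Decreasing $c$ absorbs the power of $n$. ∎

Equation (S1) and Lemmas 2 and 3, with $\beta=2/5$, prove Theorem 1(a).

## S5. A SINGLE BINNED DETECTOR

By Lemmas 2 and 3 with $\beta=1/2$, Theorem 1(b) follows if $K$ is bounded. Put $\mathcal A=\mathcal L/N$ and $\mathcal B=\mathcal C/(r\sqrt N)$. Equation (1) gives

$$f(z):=\mathrm{Tr}\big[e^{\mathcal A+z_N\mathcal B}\cdots e^{\mathcal A+z_1\mathcal B}\rho_0\big]=\mathbb E_wZ'(z+w)\qquad(z\in\mathbb R^N).$$

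The function $f$ is entire and of exponential type. For any such function, the mean value property gives $\mathbb E_{w,w'}f(z+w+iw')=f(z)$. Gaussian convolution is injective, so $Z'(y)=\mathbb E_wf(y+iw)$.

**A uniform growth bound** – Let $[f]_z$ be the maximum of $|f|$ on the unit polydisc centred at $z$. We claim that

$$|f(z+u)|\le Ce^{C|u|}[f]_z\qquad(z,u\in\mathbb C^N).\tag{S4}$$

In each variable, $f$ belongs to the finite-dimensional space $\mathcal E$ spanned by the matrix entries of $e^{\mathcal A+z\mathcal B}$. It suffices to prove that $[g]_{z'}\le C[g]_z$ for $g\in\mathcal E$ and $|z-z'|\le1$, and to iterate in each variable.

Work in one of the four half-planes $\pm\mathrm{Re}\,z>R_0$ or $\pm\mathrm{Im}\,z>R_0$, with $R_0$ large. Convergent Puiseux series at infinity form an algebraically closed field. The Jordan decomposition over this field writes each entry of $e^{\mathcal A+z\mathcal B}$ as a finite sum of terms $q(z)e^{\lambda(z)}$. Here $q$ and $\lambda$ are Puiseux series, and the eigenvalue $\lambda$ is $O(|z|)$.

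For a non-zero term, the logarithmic derivative $a_1=q'/q+\lambda'$ is bounded at infinity, as are its derivatives. The operator $\partial_z-a_1$ annihilates that term and maps the others to terms of the same form. Repeating this, and enlarging $R_0$, we find a product $(\partial_z-a_M)\cdots(\partial_z-a_1)$ with bounded coefficients that annihilates $\mathcal E$.

The vector $(g,(\partial_z-a_1)g,\dots)$ thus solves a first-order linear system with bounded coefficients. By Cauchy's estimates, its value at $z$ is at most $C[g]_z$. Grönwall's lemma gives the claim whenever the disc of radius $2$ about $z$ lies in one of the half-planes. The remaining points form a bounded set, on which the norms $[\cdot]_z$ on $\mathcal E$ are uniformly equivalent. This proves (S4).

**Boundedness of $K$** – Suppose that $K(y_l)\to\infty$ along some sequence. Define $f_l(u)=f(ry_l+u)/[f]_{ry_l}$. By (S4) and Montel's theorem, a subsequence converges locally uniformly to an entire function $f_\infty$ with $[f_\infty]_0=1$. The convergence is dominated by $Ce^{C|u|}$.

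It follows that $Z'(ry_l+u)/[f]_{ry_l}$ converges to $Z_\infty(u)=\mathbb E_wf_\infty(u+iw)$, with the same type of domination. On $\mathbb R^N$, the function $Z_\infty$ is continuous and non-negative. It is not identically zero, because $\mathbb E_wZ_\infty(z+w)=f_\infty(z)$. Hence

$$e^{2K(y_l)}\longrightarrow\frac{\mathbb E_w[Z_\infty(\sigma w)^2]}{(\mathbb E_wZ_\infty(\sigma w))^2}<\infty,$$

which is a contradiction. ∎

## S6. LOWER BOUNDS FOR DIFFUSIVE DETECTORS

### S6.1. A pole of the score near the real axis

Poles limit the convergence of Hermite series [20]. We need a quantitative version, valid at each degree. Let $\xi$ be a real random variable and $\varphi$ the standard Gaussian density. Set

$$h_\pm(y)=\mathbb E\,\varphi(y\mp\xi),\qquad h=\frac{h_++h_-}2,\qquad\dot h=\frac{h_+-h_-}2,\qquad D_n=\min_{\deg Q\le n}\int\Big(\frac{\dot h}h-Q\Big)^2h\,dy .$$

**Lemma 4** – *Let $\omega=\mathbb E\,e^{-\xi^2/2}$. Suppose that $\mathbb E[e^{-\xi^2/2}\mathbb 1_{|\xi-G|\le G/5}]\ge0.9\,\omega$ for some $G\ge1$. Then, for $n\ge40$ and with absolute constants,*
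$$D_n\ge c\,\omega^5G^{-1}\exp(-C\sqrt n/G).$$

**Proof** – Let $\chi(v)=\mathbb E\,e^{iv\xi-\xi^2/2}$. Then $h(iv)=\varphi(iv)\,\mathrm{Re}\,\chi(v)$ and $\dot h(iv)=i\varphi(iv)\,\mathrm{Im}\,\chi(v)$. For $0\le v\le\pi/G$, the hypothesis gives

$$\mathrm{Re}[e^{-ivG}\chi(v)]\ge\big(0.9\cos(\pi/5)-0.1\big)\omega>\omega/2 .$$

In particular $\mathrm{Re}\,\chi(\pi/G)<0$. Also, $\mathrm{Re}\,\chi(\pi/(4G))\ge(0.9\cos(0.3\pi)-0.1)\omega>0$. So there is $v\in[\pi/(4G),\pi/G]$ with $h(iv)=0$ and $|\dot h(iv)|\ge\omega/6$.

Let $Q$ attain $D_n$. Since $|\dot h|\le h$ and $h\ge\omega\varphi$ on the real line, we have $\int Q^2\varphi\le1/\omega$. Expand $Q$ in the Hermite polynomials $\mathrm{He}_k(z)=\mathbb E(z+iw)^k$. By Cauchy–Schwarz,

$$|Q(x+it)|^2\le\frac1\omega\sum_{k\le n}\frac{\mathbb E|x+it+iw|^{2k}}{k!}\le\frac{8^n}\omega\,\mathbb E\,e^{|x+it+iw|^2/8}\le\frac{\sqrt2\,8^n}{\omega}\,e^{x^2/8+t^2/4}.$$

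Moreover $|h_\pm(x+it)|\le e^{t^2/2}$. The entire function $\Psi(z)=(\dot h-Qh)(z)\,e^{-z^2/2}$ therefore satisfies $|\Psi|\le\omega^{-1/2}e^{Cn}$ on the strip $0\le\mathrm{Im}\,z\le\sqrt n$. We also have $|\Psi(iv)|\ge\omega/6$ and, since $h\le1$ on the real line, $\int_{\mathbb R}|\Psi|^2\le D_n$.

Seen from $iv$, the upper edge of the strip has harmonic measure $\vartheta=v/\sqrt n\le1/2$. On the real axis, harmonic measure has density at most $1/(\pi v)$, and $\pi v(1-\vartheta)\ge1/G$. Subharmonicity of $\log|\Psi|$ and Jensen's inequality give

$$\log\frac\omega6\le\frac{1-\vartheta}2\log(GD_n)+\vartheta\Big(Cn+\frac12\log\frac1\omega\Big).$$

Since $\vartheta n\le\pi\sqrt n/G$, rearranging proves the lemma. ∎

### S6.2. Proof of Theorem 3

The two eigenspaces of $\sigma_z$ are preserved, and their records are related by $y_1\mapsto-y_1$. We work in the sector $\sigma_z=+1$, with law $\mathsf P$. By (1), we may write $y_1=\sqrt\eta\,x+\sqrt{1-\eta}\,w$. Here $x$ is the record of a perfect first detector, and $w$ is independent of $(x,y_2)$.

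Put $\mathcal A_i(\rho)=L_i\rho+\rho L_i^\dagger$ and $\mathcal J_i(\rho)=L_i\rho L_i^\dagger$. Since $L_1^\dagger L_1+L_2^\dagger L_2=\mathbb 1$, we have $\mathcal L=\mathcal J_1+\mathcal J_2-1$. Define

$$f(\zeta,R)=\mathrm{Tr}\big[e^{\mathcal L+\zeta\mathcal A_1+R\mathcal A_2}(|0\rangle\langle0|)\big].$$

Let $\mathsf Q$ have density proportional to $e^{Ry_2/\sqrt\eta}$ with respect to $\mathsf P$. Equation (1) gives

$$\mathbb E_{\mathsf Q}\,e^{\zeta x}=e^{\zeta^2/2}f(\zeta,R)/f(0,R),$$

which does not depend on $\eta$.

**Rescaling** – For large $\Lambda$, set $\tau=\Lambda^{1/(2m)}$, $R=\tau\Lambda$ and $\zeta=u\sqrt\Lambda$. Write $\rho=T\tilde\rho T$ with $T=\sum_k\tau^k|k\rangle\langle k|$. We have $T^{-1}L_1T=\sqrt\Lambda L_1$ and $T^{-1}L_2T=L_2/\tau$. The generator acting on $\tilde\rho$ is therefore

$$\Lambda\mathcal M(u)+\tau^{-2}\mathcal J_2-1,\qquad\mathcal M(u)=u\mathcal A_1+\mathcal A_2+\mathcal J_1 .$$

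In the basis $|k\rangle\langle l|$, the matrix $\mathcal M(0)$ has non-negative entries. It is irreducible, since it raises either index and sends $(m,m)$ to $(0,0)$. Its Perron eigenvalue is simple and has strictly the largest real part. This eigenvalue extends to a real analytic function $\lambda(u)$ with the same properties for small real $u$. The Perron vectors are positive, and $\mathcal A_1$ is non-negative and non-zero, so $g=\lambda'(0)>0$.

For fixed small $u$, we have $\|e^{t\mathcal M(u)}\|\le Ce^{t\lambda(u)}$ for $t\ge0$. A Dyson expansion in the bounded remainder, together with $\|T\|^2=\Lambda$, gives $f(u\sqrt\Lambda,R)\le C\Lambda e^{\Lambda\lambda(u)}$.

At $u=0$, dropping the non-negative matrix $\tau^{-2}\mathcal J_2$ decreases every entry of the exponential. Keeping only the $|0\rangle\langle0|$ term of the trace gives $f(0,R)\ge ce^{\Lambda\lambda(0)}$. Hence

$$\mathbb E_{\mathsf Q}\,e^{u\sqrt\Lambda\,x}\le C\Lambda\exp\big(\Lambda(gu+O(u^2))\big).$$

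Let $E$ be the event $|x-g\sqrt\Lambda|\le g\sqrt\Lambda/5$. Chernoff's bound, with a small fixed $u$ of each sign, gives $\mathsf Q(E^c)\le e^{-c_0\Lambda}$ for large $\Lambda$. The constants $g$ and $c_0>0$ depend only on $m$.

**Conditioning** – The laws $\mathsf P$ and $\mathsf Q$ have the same conditional distributions given $y_2$. Let $\mathcal G$ be the set of $y_2$ for which $\mathsf P(E^c\,|\,y_2)\le e^{-c_0\Lambda/2}$. Markov's inequality gives $\mathsf Q(\mathcal G)\ge1/2$ for large $\Lambda$.

The drift of the second signal is bounded, so $\mathbb E_{\mathsf P}[(d\mathsf Q/d\mathsf P)^2]\le e^{CR^2}$, where $C$ may now depend on $\eta$. By Cauchy–Schwarz, $\mathsf P(\mathcal G)\ge\frac14e^{-CR^2}$.

Set $\xi=x\sqrt{\eta/(1-\eta)}$ and $G=g\sqrt{\Lambda\eta/(1-\eta)}$. Then $y_1/\sqrt{1-\eta}=\xi+w$, and $E$ is the event $|\xi-G|\le G/5$. Take $\eta\le1/2$ so small that $1.44\,\eta g^2\le c_0/4$. On $E$, we then have $e^{-\xi^2/2}\ge e^{-c_0\Lambda/4}$.

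For $y_2\in\mathcal G$, the conditional expectation of $e^{-\xi^2/2}$ thus receives at least $\frac12e^{-c_0\Lambda/4}$ from $E$, and at most $e^{-c_0\Lambda/2}$ from $E^c$. For large $\Lambda$, Lemma 4 applies to the conditional law of $\xi$, with $\omega\ge\frac12e^{-c_0\Lambda/4}$.

**Conclusion** – The law of $y_2$ does not depend on $\theta$, so at fixed $y_2$ the score is $\dot h/h$. A polynomial of degree at most $n$ in $(y_1,y_2)$ has degree at most $n$ in $y_1$. Integrating Lemma 4 over $\mathcal G$ gives

$$\varepsilon_n\ge\exp\Big(-C\big[\Lambda^{2+1/m}+\sqrt{n/\Lambda}\,\big]\Big).$$

With $\Lambda=n^{m/(5m+2)}$, both terms in the bracket equal $n^{(2m+1)/(5m+2)}$. ∎

## S7. PROOF OF THEOREM 2

**Finite-order identifiability** – By Theorem 1, $F_{n_1}(\theta_0)>0$ for some $n_1$. The Jacobian of $g_{n_1}$ then has full column rank at $\theta_0$. So $\theta_0$ is the only solution of $g_{n_1}(\theta)=g_{n_1}(\theta_0)$ in some open neighbourhood $O$.

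The compact sets $\{\theta\in\Theta\setminus O:g_n(\theta)=g_n(\theta_0)\}$ decrease with $n$. Their intersection is empty, because a law with finite exponential moments is determined by its moments. One of them is therefore empty, for some $n_0\ge n_1$.

**Fixed order** – For $n\ge n_0$, the map $g_n$ is continuously differentiable, identifies $\theta_0$ and has a Jacobian of full rank there. The vector $\hat g_n$ obeys the central limit theorem. These are the hypotheses of the consistency and asymptotic normality theorems for minimum-distance estimators [13], which give (i).

Expanding $g_n(\tilde\theta)$ about $\theta_0$ in (3), and using the continuity of $J$ and $\Sigma$, gives

$$\hat\theta-\theta_0=\big[F_n^{-1}J^\top\Sigma^{-1}(\hat g_n-g_n)\big]_{\theta_0}+o_P(n_{\rm exp}^{-1/2}).$$

This proves (ii) for fixed $n$.

**Growing order** – Write $M=n_{\rm exp}$, and let a bar denote the average over the $M$ runs. We use Le Cam's discretisation argument [21, §5.7]. With probability arbitrarily close to one, $\tilde\theta$ lies in a set of boundedly many grid points within $O(M^{-1/2})$ of $\theta_0$. It therefore suffices to replace $\tilde\theta$ by a deterministic sequence $\theta_M=\theta_0+O(M^{-1/2})$.

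Let $\psi=J^\top\Sigma^{-1}(\phi-g_n)$, evaluated at $\theta_M$. Under $\theta_M$, the vector $\sqrt M(\bar\psi-\bar S_{\theta_M})$ is centred, with covariance $(F-F_n)(\theta_M)$. This covariance tends to zero by Theorem 1(a) or (c), which are uniform in $\theta$.

By S1, with $\mathbb E$ taken under the reference law,

$$\mathbb E\big[(Z_{\theta_0}-Z_{\theta_M})^2/Z_{\theta_M}\big]=O(1/M).$$

The likelihood ratio of the $M$ runs thus has a bounded second moment under $\theta_M$. By Cauchy–Schwarz, $\sqrt M(\bar\psi-\bar S_{\theta_M})$ also tends to zero in probability under $\theta_0$.

Again by S1, $S_\theta$ is continuous in $\theta$ in every $L^p$ with $p<\infty$. Under $\theta_0$, the vector $\sqrt M(\bar S_{\theta_M}-\bar S_{\theta_0})$ therefore has vanishing covariance. Its mean is

$$\sqrt M\,\mathbb E\big[S_{\theta_M}(Z_{\theta_0}-Z_{\theta_M})\big]=-\sqrt M\,F(\theta_0)(\theta_M-\theta_0)+o(1).$$

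Finally, $F_n(\theta_M)\to F(\theta_0)$. Inserting these facts in (3) gives

$$\sqrt M(\hat\theta-\theta_0)=F(\theta_0)^{-1}\sqrt M\,\bar S_{\theta_0}+o_P(1),$$

which converges in law to $\mathcal N(0,F^{-1})$. ∎
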